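\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\La}{\Lambda}
\newcommand{\lm}{\lambda}
\newcommand{\Dt}{\Delta}
\newcommand{\Gm}{\Gamma}
\newcommand{\pp}{\boxtimes}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\cTr}{\mathcal{T}r}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Id}{\operatorname{Id}}
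\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Transversal local terms without specialization]
{Transversal local terms without specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of Varshavsky's theorem that, for transversal intersections, the ``true local terms'' of the Lefschetz--Verdier trace formula coincide with the ``naive'' ones. We treat the general form of the theorem, for correspondences and invariant closed subschemes. The proof uses neither nearby cycles nor specialization to the normal cone, and it does not deform the cohomological correspondence. After a blow-up, the difference between the two terms is controlled by a section of a constructible sheaf on a line, and a reduction to monomials shows that this section is zero.
\end{abstract}
\maketitle

\section*{Introduction}

Consider an endomorphism $g$ of a scheme $X$ of finite type over an algebraically closed field, a constructible $\ell$-adic complex $\C{F}$ on $X$, and a morphism $u:g^*\C{F}\to\C{F}$. An isolated fixed point $x$ of $g$ contributes a number $LT_x(u)$ to the Lefschetz--Verdier trace formula. This ``true local term'' is hard to compute, and one wants to know when it equals the ``naive local term'' $\Tr(u_x)$.

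Following work of Illusie \cite{Il}, Pink \cite{Pi} and Fujiwara \cite{Fu}, Varshavsky \cite{Va1} proved the equality when $g$ is contracting near $x$. In \cite{Va2} he answered a question of Deligne by proving it whenever $g$ fixes no non-zero point of the tangent cone at $x$. He deduced this from a general theorem \cite[Thm.~4.10]{Va2} about a correspondence $c$ and a $c$-invariant closed subscheme $Z\subseteq X$. That theorem, restated below as Theorem \ref{T:main}, is the subject of this note.

The proof in \cite{Va2} specializes $\C{F}$ and $u$ to the normal cone of $Z$ and then deforms the specialized correspondence to a contracting one. It needs the compatibility of trace maps with specialization, the constancy of trace maps in families, and three results of Verdier \cite{Ve}: specialization commutes with restriction to the zero section, it produces monodromic complexes, and monodromic complexes are equivariant for a twisted action. The categorical traces of Lu and Zheng \cite{LZ} give a conceptual approach to the compatibilities of trace maps, and Abe and Yu \cite{AY} recently used them to carry the argument over to rigid spaces. Their proof also goes through specialization.

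We give a proof which needs none of these ingredients. By additivity of traces we may assume that $\C{F}|_Z=0$, and we must show that the trace vanishes along $Z$. After a blow-up, $Z$ is a divisor, say $f=0$, and $c$ factors through the correspondence
\[
Y=\{(x,y,\lm)\in X\times X\times\A^1\mid f(x)=\lm f(y)\}.
\]
Transversality implies that $\lm\neq1$ at the fixed points lying over $Z$. The trace map of $c$ is pulled back from that of $Y$. By duality, the latter gives a section over $\A^1\sm\{1\}$ of a sheaf $\C{H}^0(\C{M})$, where $\C{M}$ is a complex on the $\lm$-line built from $\C{F}\pp\B{D}\C{F}$. The key point is that
\[
\C{M}_0=0\quad\text{and}\quad R\Gm(\A^1,\C{M})=0.
\]
By the first equality our section has finite support, and by the second it is then zero.

These two equalities involve neither $c$ nor $u$, and they remain true when $\C{F}\pp\B{D}\C{F}$ is replaced by any $\C{A}\pp\C{B}$ with $\C{A}|_Z=0$. They can therefore be proved by d\'evissage in $\C{A}$. De Jong's theorem on alterations \cite{dJ} reduces them to the case of a constant sheaf and a monomial $f$, where they follow from homogeneity.

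De Jong's theorem is the one substantial input which does not appear in \cite{Va2}. About trace maps we quote only their additivity and their compatibility with proper push-forwards, both of which \cite{Va2} also uses. We use no result of \cite{Va2}, and we do not assume the contracting case. We also observe that for separated schemes the finiteness hypothesis in \cite[Thm.~4.10(a)]{Va2} can be dropped.

Several ideas are borrowed. The reduction to $\C{F}|_Z=0$ comes from \cite{Pi} and \cite{Va1}. The scheme $Y$ is a chart of the blow-up of $X\times X$ along $Z\times Z$. Such blow-ups were used by Pink \cite{Pi}, and the locus $\lm\neq0$ is the log product of Kato and Saito \cite[\S1.1]{KS}. The idea of comparing with the contracting value of a scaling parameter is taken from \cite{Va2}, and our two equalities play the role which Verdier's results play there. The d\'evissage by alterations and the contraction lemma (Lemma \ref{L:contr}) are standard tools.

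Section 1 recalls trace maps. Section 2 treats the case of a divisor, assuming the two equalities above (Proposition \ref{P:key}). The main theorem is stated in Section 3 and proved in Section 4, and Proposition \ref{P:key} is proved in Section 5.

\section*{Notation}

We work in the setting of \cite{Va2}. Schemes are of finite type over an algebraically closed field $k$, and $\ell$ is a prime invertible in $k$. The coefficient ring $\La$ is a finite commutative ring killed by a power of $\ell$, or a finite extension of $\B{Z}_\ell$ or $\B{Q}_\ell$.

We write $D^b_c(X,\La)$ for the bounded constructible derived category and $D^b_{ctf}(X,\La)$ for its subcategory of complexes of finite tor-dimension. All functors are derived, $K_X$ is the dualizing complex, and $\B{D}$ is Verdier duality. The base change theorems, the K\"unneth formulas and biduality (see \cite{SGA4}, \cite[Th.~finitude]{SGA4.5} and \cite{Il}) are used without comment. Nilpotents do not affect these categories, and we give locally closed subsets their reduced structure.

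\section{Correspondences and trace maps}

\begin{Emp}\label{E:corr}
{\bf Correspondences.}
(a) A {\em correspondence} is a morphism $c=(c_l,c_r):C\to X\times X$. Its {\em scheme of fixed points} $\Fix(c)$ is the fiber product of $c$ and the diagonal $\Dt:X\to X\times X$. We denote the projections by $\Dt_c:\Fix(c)\to C$ and $c':\Fix(c)\to X$. For $\C{F}\in D^b_{ctf}(X,\La)$ we put $\Hom_c(\C{F},\C{F}):=\Hom(c_l^*\C{F},c_r^!\C{F})$.

(b) A closed subscheme $Z\subseteq X$ is {\em $c$-invariant} if $c_r^{-1}(Z)\subseteq c_l^{-1}(Z)$ as schemes. Then $c$ restricts to a correspondence $c|_Z:c_r^{-1}(Z)\to Z\times Z$, and $\Fix(c|_Z)=c'^{-1}(Z)$. Restricting $u\in\Hom_c(\C{F},\C{F})$ to $c_r^{-1}(Z)$ and composing with the base change morphism, we get $u|_Z\in\Hom_{c|_Z}(\C{F}|_Z,\C{F}|_Z)$.
\end{Emp}

\begin{Emp}\label{E:trace}
{\bf Trace maps and local terms} (see \cite[1.2.2]{Va1}).
Fix $\C{F}\in D^b_{ctf}(X,\La)$.

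(a) Base change and the evaluation map $\B{D}\C{F}\otimes\C{F}\to K_X$ give a morphism
\[
\tau_c:\Dt_c^*c^!(\B{D}\C{F}\pp\C{F})\lra c'^!\Dt^*(\B{D}\C{F}\pp\C{F})\lra c'^!K_X=K_{\Fix(c)}.
\]
There is a canonical isomorphism $\Hom_c(\C{F},\C{F})\simeq H^0(C,c^!(\B{D}\C{F}\pp\C{F}))$, and the {\em trace map} is given by
\[
\cTr_c(u):=\tau_c(\Dt_c^*u)\in H^0(\Fix(c),K_{\Fix(c)}).
\]

(b) The restriction of $\cTr_c(u)$ to an open subset $\beta\subseteq\Fix(c)$ is denoted by $\cTr_\beta(u)$. When $\beta$ is proper over $k$, the {\em local term} $LT_\beta(u)$ is the image of $\cTr_\beta(u)$ under the integration map $H^0(\beta,K_\beta)\to\La$.

(c) Suppose that $c=p\circ\gamma$, where $p:Y\to X\times X$ is another correspondence, and let $\gamma':\Fix(c)\to\Fix(p)$ be induced by $\gamma:C\to Y$. Since base change morphisms are compatible with composition, $\tau_c$ equals
\[
\Dt_c^*\gamma^!p^!(\B{D}\C{F}\pp\C{F})\lra\gamma'^!\Dt_p^*p^!(\B{D}\C{F}\pp\C{F})
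\xrightarrow{\gamma'^!(\tau_p)}\gamma'^!K_{\Fix(p)}=K_{\Fix(c)}.
\]
\end{Emp}

\begin{Emp}\label{E:prop}
{\bf Two properties of trace maps.}
(a) {\em Proper push-forward} \cite[Prop.~1.2.5]{Va1}. Let $\wt{c}:\wt{C}\to\wt{X}\times\wt{X}$ be a correspondence, and let $b:\wt{X}\to X$ and $b_C:\wt{C}\to C$ be proper morphisms with $c\circ b_C=(b\times b)\circ\wt{c}$. For $\wt{u}\in\Hom_{\wt{c}}(\wt{\C{F}},\wt{\C{F}})$, let $[b]_!(\wt{u})$ be the composition
\[
c_l^*b_!\wt{\C{F}}\lra b_{C!}\wt{c}_l^{\,*}\wt{\C{F}}\overset{\wt{u}}{\lra}b_{C!}\wt{c}_r^{\,!}\wt{\C{F}}\lra c_r^!b_!\wt{\C{F}},
\]
whose outer arrows are base change morphisms. Then the induced morphism $b':\Fix(\wt{c})\to\Fix(c)$ is proper, and $\cTr_c([b]_!(\wt{u}))=b'_!\cTr_{\wt{c}}(\wt{u})$.

(b) {\em Additivity} (\cite[Prop.~1.5.10]{Va1}, combined with (a) for $Z\hra X$). Let $Z\subseteq X$ be closed and $c$-invariant, and let $j:X\sm Z\hra X$ and $i':\Fix(c|_Z)\hra\Fix(c)$ be the inclusions. Then every $u\in\Hom_c(\C{F},\C{F})$ induces an element $u^\circ\in\Hom_c(j_!j^*\C{F},j_!j^*\C{F})$, and
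\[
\cTr_c(u)=i'_!\cTr_{c|_Z}(u|_Z)+\cTr_c(u^\circ).
\]
\end{Emp}

\section{The case of a divisor}

In this section $Z\subseteq X$ is an effective Cartier divisor with ideal sheaf $\C{I}$, and $S:=\A^1\sm\{1\}$.

\begin{Emp}\label{E:univ}
{\bf The universal correspondence.}
(a) Consider the total space of the line bundle $\C{H}om(\pr_1^*\C{I},\pr_2^*\C{I})$ on $X\times X$. Let $Y$ be its closed subscheme of homomorphisms which commute with the natural maps of both sheaves to the structure sheaf, and let $p:Y\to X\times X$ be the projection. Thus a lifting $\gamma:C\to Y$ of a correspondence $c$ is the same as a homomorphism $c_l^*\C{I}\to c_r^*\C{I}$ compatible with the maps to $\C{O}_C$. If $\C{I}$ is generated by a function $f$, then
\[
Y=\{(x,y,\lm)\in X\times X\times\A^1\mid f(x)=\lm f(y)\}.
\]

(b) Over the diagonal our line bundle is canonically trivial, and $\Fix(p)$ is the closed subscheme of $X\times\A^1$ defined by the ideal $(\lm-1)\C{I}$, where $\lm$ is the coordinate on $\A^1$. So $\Fix(p)$ contains $Z\times\A^1$, and its open part $\lm\neq1$ equals $Z\times S$. Let $\iota:Z\times\A^1\to Y$ be the inclusion and $q:Z\times\A^1\to\A^1$ the projection.

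(c) To $\C{A},\C{B}\in D^b_{ctf}(X,\La)$ we attach the complexes
\[
\C{N}:=\iota^!p^*(\C{A}\pp\C{B})\ \text{ on }Z\times\A^1,\qquad \C{M}:=q_*\C{N}\ \text{ on }\A^1.
\]
\end{Emp}

We postpone the proof of the next statement to Section \ref{S:key}.

\begin{Prop}\label{P:key}
Assume that $\La$ is finite and $\C{A}|_Z=0$. Then both $R\Gm(\A^1,\C{M})$ and the stalk $\C{M}_0$ vanish.
\end{Prop}

\begin{Cor}\label{C:restr}
Let $\La$ be arbitrary, and assume that $\C{A}|_Z=0$. Then for every $a\in S(k)$ the restriction map $H^0(Z\times S,\C{N})\to H^0(Z\times\{a\},\C{N}|_{Z\times\{a\}})$ is zero.
\end{Cor}

\begin{proof}
This map factors through $H^0(Z\times S,\C{N})=H^0(S,\C{M})\to H^0(\C{M}_a)$, and we show that the latter map is zero.

Suppose first that $\La$ is finite. Since $\A^1$ has cohomological dimension one, $H^0(\A^1,\C{H}^0(\C{M}))$ is a quotient of $H^0(\A^1,\C{M})=0$. Let $\sigma$ be a section of $\C{H}^0(\C{M})$ over $S$. Its support is closed in $S$, and it misses $0$ because $\C{M}_0=0$. So the support is finite, and $\sigma$ extends by zero to a section over $\A^1$. Hence $\sigma=0$, which proves the claim.

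If $\La$ is finite over $\B{Z}_\ell$, then $\C{M}$ commutes with reduction modulo $\ell^n$, and $H^0(\C{M}_a)=\varprojlim_n H^0(\C{M}_a\otimes\La/\ell^n)$. So the claim follows from the finite case. If $\La$ is finite over $\B{Q}_\ell$, choose integral models of $\C{A}|_{X\sm Z}$ and $\C{B}$, extend the first by zero, and invert $\ell$.
\end{proof}

\begin{Prop}\label{P:div}
Let $\gamma:C\to Y$ be a morphism, put $c:=p\circ\gamma$, and denote again by $\lm$ the composition $\Fix(c)\to\Fix(p)\to\A^1$. Let $\beta\subseteq\Fix(c)$ be an open subset on which $\lm$ is a constant $a\neq1$. Then $\cTr_\beta(u)=0$ for every $\C{F}\in D^b_{ctf}(X,\La)$ with $\C{F}|_Z=0$ and every $u\in\Hom_c(\C{F},\C{F})$.
\end{Prop}

\begin{proof}
Let
\[
\tau:\bigl(\iota^*p^!(\B{D}\C{F}\pp\C{F})\bigr)|_{Z\times S}\lra K_{Z\times S}
\]
be the restriction of $\tau_p$ to the open subscheme $Z\times S\subseteq\Fix(p)$. The morphism $\gamma'|_\beta$ factors through the inclusion $i_a:Z\times\{a\}\hra Z\times S$. By \ref{E:trace}(c), it is therefore enough to show that $i_a^!(\tau)=0$, or equivalently that $i_a^*(\B{D}\tau)=0$.

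Take $\C{A}=\C{F}$ and $\C{B}=\B{D}\C{F}$ in \ref{E:univ}(c). As $\B{D}(\B{D}\C{F}\pp\C{F})\simeq\C{F}\pp\B{D}\C{F}$, the dual $\B{D}\tau$ is a morphism $\La_{Z\times S}\to\C{N}|_{Z\times S}$, that is, an element of $H^0(Z\times S,\C{N})$. Its restriction to $Z\times\{a\}$ is zero by Corollary \ref{C:restr}.
\end{proof}

\section{Main result}

\begin{Emp}\label{E:cones}
{\bf Normal cones.}
Let $c:C\to X\times X$ be a correspondence, and let $Z\subseteq X$ be any $c$-invariant closed subscheme. Denote by $\C{I}$, $\C{I}_l$ and $\C{I}_r$ the ideal sheaves of $Z$, $c_l^{-1}(Z)$ and $c_r^{-1}(Z)$. Invariance means that $\C{I}_l\subseteq\C{I}_r$. Hence $c_l$ and $c_r$ induce morphisms of normal cones
\[
N(c_l),N(c_r):\ N_{c_r^{-1}(Z)}(C)=\Spec\bigoplus_{n\geq0}\C{I}_r^n/\C{I}_r^{n+1}\lra N_Z(X)=\Spec\bigoplus_{n\geq0}\C{I}^n/\C{I}^{n+1}.
\]
A scalar $t\in k$ acts on $N_Z(X)$, multiplying functions of degree $n$ by $t^n$. Let $\Sigma\subseteq k$ be the set of $t$ such that
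\[
t\cdot N(c_l)(v)=N(c_r)(v)
\]
for some $k$-point $v$ of $N_{c_r^{-1}(Z)}(C)$ outside the zero section.
\end{Emp}

In these terms, \cite[Def.~4.4]{Va2} reads as follows.

\begin{Def}
The correspondence $c$ has {\em no fixed points in the punctured tubular neighborhood of $Z$} if $1\notin\Sigma$. It has {\em no almost fixed points} there if, in addition, $\Sigma$ is finite.
\end{Def}

Parts (a) and (b) of the following theorem are \cite[Thm.~4.10]{Va2}, and part (c) is a small supplement.

\begin{Thm}\label{T:main}
Let $Z\subseteq X$ be a closed subscheme, invariant under a correspondence $c:C\to X\times X$ which has no fixed points in the punctured tubular neighborhood of $Z$. Then $\Fix(c|_Z)$ is an open and closed subset of $\Fix(c)$, and the following hold for all $\C{F}\in D^b_{ctf}(X,\La)$ and $u\in\Hom_c(\C{F},\C{F})$.

(a) If $c$ has no almost fixed points in the punctured tubular neighborhood of $Z$, then
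\[
\cTr_{\Fix(c|_Z)}(u)=\cTr_{c|_Z}(u|_Z)\quad\text{in }H^0(\Fix(c|_Z),K_{\Fix(c|_Z)}).
\]

(b) If $\beta$ is a connected component of $\Fix(c|_Z)$ which is proper over $k$, then $\beta$ is a connected component of $\Fix(c)$, and $LT_\beta(u)=LT_\beta(u|_Z)$.

(c) If $C$ is separated, then the equality in (a) holds without the assumption on almost fixed points.
\end{Thm}

The answer to Deligne's question is a special case, as in \cite[Cor.~4.11]{Va2}.

\begin{Cor}
Let $x\in X(k)$ be a fixed point of $g:X\to X$, and assume that $g$ fixes no non-zero point of $N_x(X)$. Then $x$ is an isolated fixed point, and $LT_x(u)=\Tr(u_x)$ for all $\C{F}\in D^b_{ctf}(X,\La)$ and $u:g^*\C{F}\to\C{F}$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{T:main}(b) to $c=(g,\Id_X)$ and $Z=\{x\}$. Over a point, the trace map is the usual trace.
\end{proof}

\section{Proof of Theorem \ref{T:main}}

We keep the notation of \ref{E:cones}, and let $j:U:=X\sm Z\hra X$ be the inclusion.

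\begin{Emp}\label{E:blowup}
{\bf Blowing up.}
(a) Let $b:\wt{X}\to X$ be the blow-up of $\C{I}$, with exceptional divisor $\wt{Z}$, and let $\wt{\C{I}}$ be the ideal sheaf of $\wt{Z}$. Let $b_C:\wt{C}\to C$ be the blow-up of $\C{I}_l\C{I}_r$. Both $\C{I}_l\C{O}_{\wt{C}}$ and $\C{I}_r\C{O}_{\wt{C}}$ are invertible, so $c$ lifts to a correspondence $\wt{c}:\wt{C}\to\wt{X}\times\wt{X}$. We are thus in the situation of \ref{E:prop}(a), and we get a proper morphism $b':\Fix(\wt{c})\to\Fix(c)$.

(b) The morphism $b$ is an isomorphism over $U$. Since $\C{I}_l\subseteq\C{I}_r$, the open set $C^\circ:=c_l^{-1}(U)$ lies in $c_r^{-1}(U)$, and $b_C$ is an isomorphism over $C^\circ$.

(c) The surjections $\wt{c}_l^{\,*}\wt{\C{I}}\to\C{I}_l\C{O}_{\wt{C}}$ and $\wt{c}_r^{\,*}\wt{\C{I}}\to\C{I}_r\C{O}_{\wt{C}}$ of invertible sheaves are isomorphisms. Hence the inclusion $\C{I}_l\subseteq\C{I}_r$ lifts $\wt{c}$ to the universal correspondence of $(\wt{X},\wt{Z})$, defined in \ref{E:univ}(a). As in Proposition \ref{P:div}, we obtain a function $\lm:\Fix(\wt{c})\to\A^1$. By \ref{E:univ}(b), it equals $1$ over $U$.
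\end{Emp}

\begin{Lem}\label{L:eigen}
Let $y\in\Fix(\wt{c})(k)$ lie over $Z$, and put $a:=\lm(y)$. Then either $a=0$ or $a^{-1}\in\Sigma$. In particular, $a\neq1$.
\end{Lem}

\begin{proof}
Let $f$ be a local equation of $\wt{Z}$ at $x:=\wt{c}_l(y)=\wt{c}_r(y)$, and let $f_l,f_r\in\C{O}_{\wt{C},y}$ be its pullbacks under $\wt{c}_l$ and $\wt{c}_r$. Then $f_r$ is a non-zero-divisor which generates $\C{I}_r\C{O}_{\wt{C},y}$ and vanishes at $y$, and $a=(f_l/f_r)(y)$.

For a germ $h$ of $\C{I}_r^n$ at $b_C(y)$, put $v(h):=(h/f_r^n)(y)$. This rule is multiplicative and kills $\C{I}_r^{n+1}$, so it defines a $k$-point $v$ of $N_{c_r^{-1}(Z)}(C)$. It is not identically zero in degree one, so $v$ lies outside the zero section.

A germ $h$ of $\C{I}^n$ at $b(x)$ can be written as $h_0f^n$ with $h_0\in\C{O}_{\wt{X},x}$. Then $v(h\circ c_r)=h_0(x)$ and $v(h\circ c_l)=a^nh_0(x)$. Thus $N(c_l)(v)=a\cdot N(c_r)(v)$, which gives the first assertion. The second follows because $1\notin\Sigma$.
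\end{proof}

\begin{Emp}
{\bf Proof of the theorem.}

{\bf Step 1. Openness.} By Lemma \ref{L:eigen} and \ref{E:blowup}(c), the part of $\Fix(\wt{c})$ lying over $U$ is the closed set $\lm^{-1}(1)$. By \ref{E:blowup}(b), its image under the proper morphism $b'$ is $\Fix(c)\sm\Fix(c|_Z)$. So the closed subset $\Fix(c|_Z)\subseteq\Fix(c)$ is also open.

\smallskip
{\bf Step 2. Comparison of traces.} Let $\beta\subseteq\Fix(c|_Z)$ be an open subset such that $\lm$ takes finitely many values on the $k$-points of $\wt{\beta}:=b'^{-1}(\beta)$. We claim that
\begin{equation}\label{Eq:beta}
\cTr_\beta(u)=\cTr_\beta(u|_Z).
\end{equation}
By Step 1 and \ref{E:prop}(b), the difference of the two sides is $\cTr_\beta(u^\circ)$. So we may assume that $\C{F}=j_!\C{G}$, and we have to show that $\cTr_\beta(u)=0$.

Let $\wt{\C{F}}$ be the extension of $\C{G}$ by zero to $\wt{X}$, so that $b_!\wt{\C{F}}=\C{F}$. Both $c_l^*\C{F}$ and $\wt{c}_l^{\,*}\wt{\C{F}}$ are extensions by zero from $C^\circ$. Hence restriction to $C^\circ$ identifies both $\Hom_c(\C{F},\C{F})$ and $\Hom_{\wt{c}}(\wt{\C{F}},\wt{\C{F}})$ with $\Hom_{c^\circ}(\C{G},\C{G})$, where $c^\circ:C^\circ\to U\times U$ is the restriction of $c$. By \ref{E:blowup}(b), the map $[b]_!$ becomes the identity under these identifications. Thus $u=[b]_!(\wt{u})$ for some $\wt{u}$, and by \ref{E:prop}(a) the class $\cTr_\beta(u)$ is the push-forward of $\cTr_{\wt{\beta}}(\wt{u})$.

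By assumption, $\wt{\beta}$ is a finite disjoint union of open subsets on which $\lm$ is constant. These constants differ from $1$ by Lemma \ref{L:eigen}. So $\cTr_{\wt{\beta}}(\wt{u})=0$ by Proposition \ref{P:div}, and \eqref{Eq:beta} follows.

\smallskip
{\bf Step 3. Parts (a) and (b).} If $\Sigma$ is finite, then Step 2 applies to $\beta=\Fix(c|_Z)$ by Lemma \ref{L:eigen}. This proves (a). If $\beta$ is as in (b), then it is a connected component of $\Fix(c)$ by Step 1. Moreover, $\wt{\beta}$ is proper over $k$, so every regular function on it takes finitely many values. Hence \eqref{Eq:beta} holds, and (b) follows by integration.

\smallskip
{\bf Step 4. Part (c).} We have just proved \eqref{Eq:beta} for the proper connected components of $\Fix(c|_Z)$. So it suffices to show that $H^0(\beta,K_\beta)=0$ when $\beta$ is separated, connected and not proper. For each quotient field $\kappa$ of $\La$ by a maximal ideal we have $H^0_c(\beta,\kappa)=0$. Hence $R\Gm(\beta,K_\beta)\otimes_\La\kappa$, which is dual to $R\Gm_c(\beta,\kappa)$, is concentrated in negative degrees. By Nakayama's lemma, so is $R\Gm(\beta,K_\beta)$. \qed
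\end{Emp}

\section{Proof of Proposition \ref{P:key}}\label{S:key}

Throughout this section $\La$ is finite.

\begin{Emp}\label{E:equiv}
{\bf Equivariant complexes.}
Let $\mu:\B{G}_m\times V\to V$ be an action. We call $\C{K}\in D^b_c(V,\La)$ {\em equivariant} if there exists an isomorphism $\mu^*\C{K}\simeq\pr_V^*\C{K}$. No cocycle condition is required. By base change, this property is preserved by $\varphi^*$, $\varphi^!$, $\varphi_*$ and $\varphi_!$ for every equivariant morphism $\varphi$.
\end{Emp}

The next lemma is well known (compare \cite{Ve} and \cite{Sp}). The extension by zero in its proof also appears in \cite[3.2]{Va2}.

\begin{Lem}\label{L:contr}
Let $\rho:V\to T$ be a separated morphism with a section $s$. Suppose that the monoid $(\A^1,\cdot)$ acts on $V$ over $T$, with $0$ acting as $s\circ\rho$. Then $\rho_*\C{K}\simeq s^*\C{K}$ for every equivariant $\C{K}\in D^b_c(V,\La)$.
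\end{Lem}

\begin{proof}
The fiber of $\C{K}\to s_*s^*\C{K}$ is the extension by zero of $\C{K}|_{V\sm s(T)}$, which is equivariant. So we may assume that $s^*\C{K}=0$, and we must show that $\rho_*\C{K}=0$.

Let $\mu,\pr:\A^1\times V\to V$ be the action and the projection, and put $\bar\rho:=\rho\circ\mu=\rho\circ\pr$. Since $\mu^*\C{K}$ vanishes on $\{0\}\times V$, an isomorphism $\mu^*\C{K}\simeq\pr^*\C{K}$ over $\B{G}_m\times V$ extends to a morphism $\mu^*\C{K}\to\pr^*\C{K}$ over $\A^1\times V$. For $t\in k$ consider the composition
\[
\rho_*\C{K}\lra\bar\rho_*\mu^*\C{K}\lra\bar\rho_*\pr^*\C{K}\lra\rho_*\C{K},
\]
whose last arrow is restriction to $\{t\}\times V$. By homotopy invariance, this arrow is the inverse of the pullback map, so it does not depend on $t$. The composition is an isomorphism for $t=1$ and zero for $t=0$. Hence $\rho_*\C{K}=0$.
\end{proof}

\begin{Emp}\label{E:setup}
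{\bf Set up.}
For the d\'evissage we let the two factors of $X\times X$ vary independently. Let $f:X\to\A^1$ and $f':X'\to\A^1$ be arbitrary functions on separated schemes, with zero schemes $Z$ and $Z'$, and let $j:X\sm Z\hra X$ be the inclusion. Fix $\C{B}\in D^b_{ctf}(X',\La)$.

(a) Put
\[
Y:=\{(x,y,\lm)\in X\times X'\times\A^1\mid f(x)=\lm f'(y)\},
\]
and let $p:Y\to X\times X'$ be the projection. Note that $p^{-1}(X\times Z')=Z\times Z'\times\A^1$.

(b) Let $W$ be a separated scheme with a morphism $w:W\to Z\times Z'$. Then $W\times_{X\times X'}Y=W\times\A^1$. Let $\iota_w:W\times\A^1\to Y$ and $q:W\times\A^1\to\A^1$ be the projections. For $\C{A}\in D^b_c(X,\La)$ put
\[
\C{N}_w(\C{A}):=\iota_w^!p^*(\C{A}\pp\C{B}),\qquad \C{M}_w(\C{A}):=q_*\C{N}_w(\C{A}),
\]
\[
\Phi_w(\C{A}):=R\Gm(\A^1,\C{M}_w(\C{A}))\oplus\C{M}_w(\C{A})_0.
\]
These are triangulated functors of $\C{A}$. They do not change when $X$ and $X'$ are replaced by open subschemes containing the images of $W$.

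(c) A closed subset $W_1\subseteq W$ with open complement $W_2$ gives a distinguished triangle $\C{M}_{w|_{W_1}}(\C{A})\to\C{M}_w(\C{A})\to\C{M}_{w|_{W_2}}(\C{A})\to$. So to prove that $\Phi_w(\C{A})=0$, we may replace $W$ by the members of a stratification.

(d) Let $h:X_1\to X$ be proper. Apply the construction to $f\circ h$ in place of $f$, and to the base change $w_1:W\times_XX_1\to h^{-1}(Z)\times Z'$ of $w$. By proper base change, the projection formula, and the base change isomorphism between $!$-pullbacks and $*$-pushforwards, we have $\C{M}_w(h_*\C{A}_1)\simeq\C{M}_{w_1}(\C{A}_1)$ for every $\C{A}_1\in D^b_c(X_1,\La)$.
\end{Emp}

\begin{Lem}\label{L:key}
In the situation of \ref{E:setup}, we have $\Phi_w(\C{A})=0$ whenever $\C{A}|_Z=0$.
\end{Lem}

\begin{proof}
Below, $L$ denotes the constant sheaf attached to a finite $\La$-module.

\smallskip
{\bf Step 1. Monomials.} Let $X=\A^n$, let $f=x_1^{a_1}\cdots x_r^{a_r}$ with all $a_i>0$, and let $\C{A}=j_!L$. For $i\leq r$, let $H_i\subseteq X$ be the hyperplane $x_i=0$. We claim that:
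\begin{itemize}
\item[(i)] $R\Gm(W\times\A^1,\C{N}_w(\C{A}))=0$;
\item[(ii)] if $w$ factors through $H_i\times Z'$, then $\C{N}_w(\C{A})$ is equivariant for the action of $\B{G}_m$ on $W\times\A^1$ which is trivial on $W$ and has weight $a_i$ on $\A^1$.
\end{itemize}

Fix $i\leq r$. Let $t\in\A^1$ act on $X\times X'$ and on $Y$ by $x_i\mapsto tx_i$ and $\lm\mapsto t^{a_i}\lm$, leaving the other coordinates and the point of $X'$ unchanged. The complex $\C{E}:=p^*(\C{A}\pp\C{B})$ is equivariant. In the situation of (ii) the morphism $\iota_w$ is equivariant too, which proves (ii).

Let $\C{Q}$ be the $!$-restriction of $p_*\C{E}$ to $X\times Z'$. By base change, the complex in (i) is $R\Gm(W,w^!\C{Q})$, where $w$ is viewed as a morphism to $X\times Z'$. So it suffices to show that $\C{Q}=0$. By base change and \ref{E:setup}(a), the complex $\C{Q}$ is supported on $Z\times Z'=\bigcup_iH_i\times Z'$. It is thus enough to show that $\C{Q}|_{H_i\times Z'}=0$ for each $i$.

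Our action contracts $Y$ onto $H_i\times X'\times\{0\}$, where $\C{E}$ vanishes. By Lemma \ref{L:contr}, the direct image of $\C{E}$ on $H_i\times X'$ is zero. Taking its $!$-restriction to $H_i\times Z'$, we see that the direct image of $\C{Q}$ under the projection $X\times Z'\to H_i\times Z'$ is zero. Since $\C{Q}$ is equivariant, Lemma \ref{L:contr} gives $\C{Q}|_{H_i\times Z'}=0$.

\smallskip
{\bf Step 2. Normal crossings.} We prove the lemma when $X$ is smooth, the support of $Z$ is a divisor with strict normal crossings, and $\C{A}=j_!L$.

By \ref{E:setup}(b),(c), we may stratify $W$ and shrink $X$. So we may assume that $f=\varepsilon\cdot(f_0\circ\phi)$, where $\varepsilon$ is a unit, $\phi:X\to\A^n$ is \'etale and $f_0$ is a monomial as in Step 1, and that $w_0:=(\phi\times\Id)\circ w$ factors through some $H_i\times Z'$. Let $Y_0$ and $\C{A}_0$ be the scheme and the sheaf attached to $f_0$ in Step 1. Then $\C{A}=\phi^*\C{A}_0$, and the morphism
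\[
\psi:Y\to Y_0,\qquad (x,y,\lm)\mapsto(\phi(x),y,\lm/\varepsilon(x))
\]
is a base change of $\phi$, hence \'etale. We have $\psi\circ\iota_w=\iota_{w_0}\circ\theta$, where $\theta$ is the automorphism of $W\times\A^1$ which divides $\lm$ by the pullback of $\varepsilon$. Therefore $\C{N}_w(\C{A})\simeq\theta^*\C{N}_{w_0}(\C{A}_0)$.

Now (i) gives $R\Gm(\A^1,\C{M}_w(\C{A}))=0$. Since $\theta$ commutes with the action in (ii), the complex $\C{N}_w(\C{A})$ is equivariant, and hence so is $\C{M}_w(\C{A})$ for the action of weight $a_i$ on $\A^1$. By Lemma \ref{L:contr}, we get $\C{M}_w(\C{A})_0\simeq R\Gm(\A^1,\C{M}_w(\C{A}))=0$.

\smallskip
{\bf Step 3. The general case.} We use two results.
\begin{itemize}
\item Every constructible sheaf of $\La$-modules on $X$ embeds into a finite direct sum of sheaves $h_*L$, where $h:X_1\to X$ is finite, $X_1$ is integral, and $L$ is constant and constructible \cite[IX, 2.14]{SGA4}.
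\item If $X_1$ is integral and separated and $Z_1\subsetneq X_1$ is closed, then there is a proper surjection $X_2\to X_1$ such that $X_2$ is smooth and the preimage of $Z_1$ is the support of a divisor with strict normal crossings \cite[Thm.~4.1]{dJ}.
\end{itemize}

Let $\C{A}$ be a constructible sheaf with $\C{A}|_Z=0$. Embed it as in the first result, discard those $X_1$ which map into $Z$, and apply the second result to the others, with $Z_1=h^{-1}(Z)$. Applying $j_!j^*$, we get a morphism
\begin{equation}\label{Eq:emb}
\C{A}\lra\C{A}':=\bigoplus_\alpha h_{\alpha*}j_{\alpha!}L_\alpha,
\end{equation}
where each $h_\alpha:X_\alpha\to X$ is proper and each $(X_\alpha,f\circ h_\alpha,j_{\alpha!}L_\alpha)$ is as in Step 2. It is injective on $\C{H}^0$, because pullback along a surjection is injective on sections. Hence its cone $\C{A}''$ is concentrated in degrees $\geq0$ and vanishes on $Z$. By Step 2 and \ref{E:setup}(d) we have $\Phi_w(\C{A}')=0$, so $\Phi_w(\C{A})\simeq\Phi_w(\C{A}'')[-1]$.

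Let $\C{D}$ be the class of objects of $D^b_c(X,\La)$ which vanish on $Z$ and are concentrated in degrees $\geq0$. Since $\C{B}$ has finite tor-dimension and $\iota_w^!$ has finite cohomological amplitude, the complexes $\Phi_w(\C{A})$ with $\C{A}\in\C{D}$ are uniformly bounded below. If the lemma fails, there is thus a least integer $m$ such that $H^m(\Phi_w(\C{A}))\neq0$ for some $\C{A}\in\C{D}$. By minimality $H^m(\Phi_w(\tau_{\geq1}\C{A}))=0$, so we may replace $\C{A}$ by the sheaf $\C{H}^0(\C{A})$. Then the cone $\C{A}''\in\C{D}$ of \eqref{Eq:emb} satisfies $H^{m-1}(\Phi_w(\C{A}''))\neq0$, a contradiction.
\end{proof}

\begin{Emp}
{\bf Proof of Proposition \ref{P:key}.}
We return to the notation of \ref{E:univ}. Stratify $Z$ so that each stratum $W$ lies in an affine open subscheme of $X$ on which $\C{I}$ has a generator $f$. As in \ref{E:setup}(c), the complex $\C{M}$ is a successive extension of the complexes $\C{M}_w(\C{A})$ formed with both factors equal to this open subscheme, with $f'=f$, and with $w$ the diagonal embedding of $W$. The proposition now follows from Lemma \ref{L:key}. \qed
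\end{Emp}

\end{document}
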